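\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Heis}{\mathcal{H}'}
\newcommand{\Hcenter}{\mathrm{End}_{\mathcal{H}'}(\mathbf{1})}
\newcommand{\Shift}{\Lambda^{*}}
\newcommand{\Parts}{\mathcal{P}}
\newcommand{\fall}[2]{(#1\downharpoonright #2)}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cont}{\mathrm{cont}}
\tikzset{dg/.style={baseline=(current bounding box.center),thick,scale=.6}}

\title{Khovanov's Heisenberg category, Seifert circles,\\ and shifted symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

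\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kvinge, Licata and Mitchell that the center $\Hcenter$ of Khovanov's Heisenberg category is isomorphic to the algebra $\Shift$ of shifted symmetric functions. The braiding algorithm of Yamada and Vogel, applied with the defining relations of $\Heis$, writes every closed diagram as a sum of closures of permutations. These closures map to a basis of $\Shift$, and the theorem follows. The proof needs no dots, bubble moves or filtration of $\Hcenter$, and Khovanov's structure theorem for $\Hcenter$ becomes a corollary.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Kho14}, Khovanov constructs a monoidal category $\Heis$ whose morphisms are oriented planar diagrams, together with an action of $\Heis$ on representations of symmetric groups. Under this action a closed diagram acts by a scalar on each simple module $L^\lambda$, and so defines a function on partitions. Kvinge, Licata and Mitchell \cite[Theorem 5.3]{KLM} prove that the resulting map is an algebra isomorphism
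\[
\varphi:\Hcenter\longrightarrow\Shift
\]
from the algebra of closed diagrams onto the shifted symmetric functions of Okounkov and Olshanski \cite{OO97}. It takes the closure $\alpha_\mu$ of a permutation of cycle type $\mu$ to the shifted power sum $p^\#_\mu$.

The identity $\varphi(\alpha_\mu)=p^\#_\mu$ is a short calculation. The difficulty is to show that $\Hcenter$ contains nothing beyond the span of the $\alpha_\mu$. In \cite{KLM} this rests on Khovanov's theorem \cite[Prop.~3]{Kho14} that $\Hcenter$ is freely generated by dotted circles $c_0,c_1,\dots$. For that theorem one reduces a diagram to nested dotted circles, separates them by bubble moves, and proves algebraic independence by a further argument. A second round of dot slides and bubble moves then shows that $\alpha_{(k)}$ agrees with $c_{k-1}$ up to lower terms of a filtration. The other descriptions of the center known to us, such as those in \cite{Bru18,MS18}, also go through dotted circles.

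The goal of this paper is to bypass dotted circles altogether. We prove directly that
\begin{center}
\emph{every closed diagram is a sum of closures of permutations.}
\end{center}
(See Proposition \ref{prop-span}.) Each of the three pairs of defining relations of $\Heis$ has one job. The relations for oppositely oriented strands turn a diagram into a sum of closed braids on the sphere. The symmetric group relations turn each braid into a permutation. The relations for the counterclockwise circle and the left curl remove the strands that close up on the wrong side of $\infty$. Thus $\varphi$ sends a spanning set to a basis, and is an isomorphism. (See Theorem \ref{thm-main}.)

The first of these steps adapts the proof of Alexander's theorem by Yamada \cite{Yam87} and Vogel \cite{Vog90}; see \cite[Section 2]{BB05} for an exposition. The tree of Seifert circles, the move that folds it, and the use of the tree to measure progress all come from that work, and we prove what we need of it. The move is a Reidemeister~II move, which holds in $\Heis$ only up to a correction term. Our observation is that \emph{the correction term has one Seifert circle fewer}, so that induction disposes of it. We know of no earlier use of this algorithm in $\Heis$. The evaluation of $\varphi(\alpha_\mu)$ is essentially that of \cite{KLM}, whose argument is in turn analogous to one of Ivanov and Kerov \cite{IK99}.

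Apart from elementary plane topology and character theory, the proof takes three things from the literature: Khovanov's action, which defines $\varphi$; the shifted Schur basis, which defines $p^\#_\mu$; and the Frobenius character formula. After the main theorem we derive the rest of the dictionary of \cite{KLM}, for shifted Schur functions and for Kerov's measures, and then Khovanov's theorem itself.

\section{The symmetric group and its characters}

Let $\Parts$ be the set of all partitions, including $\emptyset$. For $\lambda\vdash n$, let $L^\lambda$ be the corresponding simple $\CC[S_n]$-module, with character $\chi^\lambda$ and dimension $d_\lambda$. We write $\chi^\lambda(\mu)$ for the value of $\chi^\lambda$ on cycle type $\mu$. A central element acts on $L^\lambda$ by a scalar, so the normalized character $\tilde\chi^\lambda:=\chi^\lambda/d_\lambda$ is an algebra homomorphism on $Z(\CC[S_n])$.

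We put $s_i=(i,i+1)$ and regard $S_m\subseteq S_n$ as the subgroup fixing $m+1,\dots,n$. A sum over $S_n/S_m$ runs over left coset representatives. The linear map $\pr_n:\CC[S_{n+1}]\to\CC[S_n]$ fixes the elements of $S_n$ and kills all other permutations. Finally, $\fall{x}{k}:=x(x-1)\cdots(x-k+1)$.

In variables $y_1,\dots,y_N$, let $p_\mu$ be the power sum and let $a_\nu:=\det[y_i^{\nu_j+N-j}]$. The Frobenius formula \cite[I.7]{Mac95} states that for $\mu\vdash k\le N$,
\begin{equation}\label{eqn-frobenius}
p_\mu\,a_\emptyset=\sum_{\nu\vdash k}\chi^\nu(\mu)\,a_\nu .
\end{equation}
In particular $\chi^\nu(\mu)$ is the coefficient of $\prod_i y_i^{\nu_i+N-i}$ in $p_\mu a_\emptyset$.

\subsection{Kerov's measures}\label{sect-kerov}

The notation of this subsection is not needed for the main theorem. Write $\lambda\nearrow\nu$ if $\nu$ is obtained from $\lambda$ by adding one cell, and let $\cont(\nu/\lambda)$ be the column index of that cell minus its row index. For $\lambda\vdash n$, the moments of the transition and co-transition measures of Kerov \cite{Ker93} are
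\[
\hat m_k(\lambda):=\sum_{\nu:\,\lambda\nearrow\nu}\frac{d_\nu}{(n+1)d_\lambda}\,\cont(\nu/\lambda)^k,
\qquad
\check m_k(\lambda):=\sum_{\kappa:\,\kappa\nearrow\lambda}\frac{d_\kappa}{d_\lambda}\,\cont(\lambda/\kappa)^k .
\]
The Boolean cumulants $\hat b_1,\hat b_2,\dots$ of the transition measure are determined by
\begin{equation}\label{eqn-boolean}
\hat m_k=\sum_{i=1}^k\hat m_{k-i}\,\hat b_i\qquad(k\ge1).
\end{equation}
Let $J_n:=(1,n)+\dots+(n-1,n)$ be the Jucys--Murphy element. We use the branching rule in the form given in \cite{OV96}: for $\nu\vdash n+1$, the restriction of $L^\nu$ to $S_n$ is $\bigoplus_{\lambda\nearrow\nu}L^\lambda$, and $J_{n+1}$ acts on the summand $L^\lambda$ by $\cont(\nu/\lambda)$.

\section{Shifted symmetric functions}

Let $\Shift_N$ be the algebra of complex polynomials in $x_1,\dots,x_N$ that are symmetric in the quantities $x_i-i$. An element of $\Shift$ is a sequence of polynomials $f_N\in\Shift_N$ of bounded degree with $f_{N+1}(x_1,\dots,x_N,0)=f_N$. It can be evaluated on any partition, and these values determine it, because partitions with at most $N$ parts are Zariski dense in $\CC^N$. We therefore regard $\Shift$ as an algebra of functions on $\Parts$.

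By \cite[Section 1]{OO97}, the \emph{shifted Schur functions}
\begin{equation}\label{eqn-schur}
s^*_\nu(x_1,\dots,x_N):=\frac{\det[\fall{x_i+N-i}{\nu_j+N-j}]}{\det[\fall{x_i+N-i}{N-j}]}
\end{equation}
form a basis of $\Shift$. Moreover, the associated graded algebra of $\Shift$ is the algebra $\Lambda$ of symmetric functions, and the top component of $s^*_\nu$ is the Schur function $s_\nu$. For $\mu\vdash k$, the \emph{shifted power sum} is
\begin{equation}\label{eqn-power}
p^\#_\mu:=\sum_{\nu\vdash k}\chi^\nu(\mu)\,s^*_\nu .
\end{equation}
Character tables are invertible, so $\{p^\#_\mu\}_{\mu\in\Parts}$ is also a basis of $\Shift$. Its values were found in \cite{OO97}. We include the calculation.

\begin{proposition}\label{prop-values}
For $\mu\vdash k$ and $\lambda\vdash n$,
\[
p^\#_\mu(\lambda)=\begin{cases}\fall{n}{k}\,\tilde\chi^\lambda(\mu\cup1^{n-k})&\text{if }k\le n,\\ 0&\text{otherwise.}\end{cases}
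\]
\end{proposition}

\begin{proof}
Take $N\ge n,k$ and put $l_i=\lambda_i+N-i$. For a polynomial $f(y)$, let $\ell(f)$ be the coefficient of $\prod_i y_i^{l_i}/l_i!$ in $e^{p_1}f$. Then $\ell(\prod_i y_i^{m_i})=\prod_i\fall{l_i}{m_i}$, so \eqref{eqn-schur} reads $s^*_\nu(\lambda)=\ell(a_\nu)/\ell(a_\emptyset)$. By \eqref{eqn-frobenius} and \eqref{eqn-power},
\[
p^\#_\mu(\lambda)=\ell(p_\mu a_\emptyset)/\ell(a_\emptyset).
\]
For degree reasons the numerator vanishes if $k>n$, and otherwise only the term $p_1^{n-k}/(n-k)!$ of $e^{p_1}$ contributes to it. By \eqref{eqn-frobenius} it then equals $\chi^\lambda(\mu\cup1^{n-k})\prod_i l_i!/(n-k)!$. The case $\mu=\emptyset$ shows that the denominator is $d_\lambda\prod_i l_i!/n!$.
\end{proof}

\section{The Heisenberg category $\Heis$}

The $\CC$-linear monoidal category $\Heis$ of \cite{Kho14} is generated by objects $Q_+$ and $Q_-$, drawn as an upward and a downward strand. Its morphisms are linear combinations of oriented compact $1$-manifolds immersed in a strip with transverse double points. These are taken up to isotopy rel boundary and modulo the following local relations:
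\begin{gather}
\begin{tikzpicture}[dg]\draw[->](0,0)--(0,2);\draw[<-](1,0)--(1,2);\end{tikzpicture}
\;=\;
\begin{tikzpicture}[dg]\draw[->](0,0)..controls(1.2,1)..(0,2);\draw[<-](1,0)..controls(-.2,1)..(1,2);\end{tikzpicture}
\qquad\qquad
\begin{tikzpicture}[dg]\draw[<-](0,0)--(0,2);\draw[->](1,0)--(1,2);\end{tikzpicture}
\;=\;
\begin{tikzpicture}[dg]\draw[<-](0,0)..controls(1.2,1)..(0,2);\draw[->](1,0)..controls(-.2,1)..(1,2);\end{tikzpicture}
\;+\;
\begin{tikzpicture}[dg]\draw[->](0,2) arc(180:360:.5);\draw[->](1,0) arc(0:180:.5);\end{tikzpicture}
\label{rel-opposite}\\[3mm]
\begin{tikzpicture}[dg]\draw[->](0,0) arc(0:360:.6);\end{tikzpicture}
\;=\;1
\qquad\qquad
\begin{tikzpicture}[dg]
\draw[->](1,0)..controls(1,.5)..(.9,1)..controls(.7,1.5)and(0,1.5)..(0,1)
..controls(0,.5)and(.7,.5)..(.9,1)..controls(1,1.5)..(1,2);
\end{tikzpicture}
\;=\;0
\label{rel-left}\\[3mm]
\begin{tikzpicture}[dg]\draw[->](0,0)..controls(1.2,1)..(0,2);\draw[->](1,0)..controls(-.2,1)..(1,2);\end{tikzpicture}
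\;=\;
\begin{tikzpicture}[dg]\draw[->](0,0)--(0,2);\draw[->](1,0)--(1,2);\end{tikzpicture}
\qquad\qquad
\begin{tikzpicture}[dg]\draw[->](0,0)--(2,2);\draw[->](2,0)--(0,2);\draw[->](1,0)..controls(2,1)..(1,2);\end{tikzpicture}
\;=\;
\begin{tikzpicture}[dg]\draw[->](0,0)--(2,2);\draw[->](2,0)--(0,2);\draw[->](1,0)..controls(0,1)..(1,2);\end{tikzpicture}
\label{rel-sym}
\end{gather}
In words, \eqref{rel-opposite} says that $\uparrow\downarrow$ equals its double crossing, while $\downarrow\uparrow$ equals its double crossing plus a cup over a cap. By \eqref{rel-left}, an empty counterclockwise circle is $1$ and a left curl is $0$. By \eqref{rel-sym}, a product of crossings of $k$ upward strands depends only on the permutation $w\in S_k$ that it defines. We number such strands from left to right.

\subsection{The endomorphism algebra $\Hcenter$}

The center $\Hcenter$ is spanned by the closed diagrams. For $w\in S_k$ and $0\le a\le k$, let $\langle w\rangle_a$ be the diagram obtained from $w$ by closing the first $a$ strands around the left and the others around the right, without new crossings. For example, when $k=3$,
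\[
\langle w\rangle_1=\;
\begin{tikzpicture}[dg]
\draw[->](0,.4) arc(0:180:.5)--(-1,0);\draw(-1,0)--(-1,-.4) arc(180:360:.5);
\draw[->](1.2,.4) arc(180:0:.5)--(2.2,0);\draw(2.2,0)--(2.2,-.4) arc(0:-180:.5);
\draw[->](.6,.4) arc(180:0:1.1)--(2.8,0);\draw(2.8,0)--(2.8,-.4) arc(0:-180:1.1);
\draw(-.3,-.4) rectangle (1.5,.4);\node at (.6,0){$w$};
\end{tikzpicture}\;.
\]
We call $\langle w\rangle_0$ the \emph{closure} of $w$. Sliding $u$ around the diagram gives $\langle uv\rangle_0=\langle vu\rangle_0$, so the closure depends only on the cycle type $\mu$ of $w$. We denote it by $\alpha_\mu$, with $\alpha_\emptyset=1$.

\begin{lemma}\label{lemma-left}
Each $\langle w\rangle_a$ is either zero or one of the $\alpha_\mu$.
\end{lemma}

\begin{proof}
We induct on $a$, the case $a=0$ being the definition. Let $a\ge1$. If $w$ fixes $1$, the first strand closes to an empty counterclockwise circle. Erasing it leaves $\langle w'\rangle_{a-1}$, where $w'$ is the permutation of the remaining strands. Otherwise $w=us_1v$ with $u$ and $v$ fixing $1$. Closing the first strand then turns $s_1$ into a left curl, and the diagram is zero.
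\end{proof}

Now let $D$ be any closed diagram, viewed in the sphere $\mathbb{R}^2\cup\{\infty\}$. At each crossing, turned so that both strands point up, make the replacement
\[
\begin{tikzpicture}[dg]\draw[->](0,0)--(1,1.4);\draw[->](1,0)--(0,1.4);\end{tikzpicture}
\quad\rightsquigarrow\quad
\begin{tikzpicture}[dg]\draw[->](0,0)--(0,1.4);\draw[->](1,0)--(1,1.4);\draw[dotted](0,.7)--(1,.7);\end{tikzpicture}
\]
by two parallel strands and a dotted \emph{rung} joining them. The strands now form disjoint oriented circles, the \emph{Seifert circles} of $D$. The circles and rungs together determine $D$.

Call the components of the complement of the circles \emph{domains}. Let $T(D)$ be the graph with a vertex for each domain and an edge for each circle, directed from the domain on its left to the domain on its right. Every circle separates the sphere, so $T(D)$ is a tree. We say that a circle \emph{leaves} or \emph{enters} a domain if its edge does. A rung lies to the right of one of its two strands and to the left of the other. Hence a rung in a domain $R$ has one end on a circle entering $R$ and the other on a circle leaving $R$.

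\begin{lemma}\label{lemma-arc}
If at least two circles leave a domain $R$, then some two distinct circles leaving $R$ are joined by an arc in $R$ that misses all rungs. The same holds for circles entering $R$.
\end{lemma}

\begin{proof}
Color each rung in $R$ by the unique circle that it touches and that leaves $R$. Join two distinct circles leaving $R$ by an arc in $R$ in general position. Color its endpoints by the circles on which they lie, and its intersections with rungs by the colors of those rungs. The endpoints have different colors, so some two consecutive colored points do too. Take the subarc between them. Wherever this subarc ends on a rung, divert it to run alongside the rung to the circle of that color. This gives the required arc. The proof for entering circles is the same.
\end{proof}

\begin{proposition}\label{prop-span}
Every closed diagram $D$ is equal in $\Hcenter$ to a finite, possibly empty, sum of diagrams $\alpha_\mu$.
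\end{proposition}

\begin{proof}
We induct on the number $k$ of Seifert circles. For fixed $k$ we induct downward on the number of nonempty directed paths in $T(D)$, which is at most $\binom{k+1}{2}$.

\smallskip
\emph{Case 1: no domain has two leaving circles or two entering circles.} Then $T(D)$ is a directed path. So we may identify the sphere with a round one in such a way that the circles $C_1,\dots,C_k$ are successive parallels, each $C_{i+1}$ lying to the right of $C_i$ and running the same way. Straightening the rungs one annulus at a time, we may assume that they lie on distinct meridians, and that $\infty$ lies on yet another meridian. Cutting along this last meridian leaves a product $w\in S_k$ of upward crossings. If $\infty$ lies to the right of exactly $a$ of the circles, then $D$ is isotopic in the plane to $\langle w\rangle_a$, and Lemma \ref{lemma-left} applies.

\smallskip
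\emph{Case 2: two circles leave some domain $R$.} By Lemma \ref{lemma-arc}, there is an arc in $R$ that misses the rungs and joins distinct circles $C_1,C_2$ leaving $R$. We may assume that it misses $\infty$. Since $R$ is on the left of both circles, $D$ looks like $\downarrow\uparrow$ in a neighborhood of the arc. By \eqref{rel-opposite},
\[
D=D'+D'',
\]
where $D'$ contains the double crossing and $D''$ the cup and cap. In that neighborhood the circles and rungs are
\[
D:\;
\begin{tikzpicture}[dg,scale=1.3]\draw[<-](0,0)--(0,2.4);\draw[->](1,0)--(1,2.4);
\node at (.5,1.2){\scriptsize$R$};\node at (-.55,1.2){\scriptsize$R_1$};\node at (1.55,1.2){\scriptsize$R_2$};
\end{tikzpicture}
\qquad\quad
D':\;
\begin{tikzpicture}[dg,scale=1.3]\draw[->](0,2.4) arc(180:360:.5);\draw[->](1,0) arc(0:180:.5);
\draw[->](.15,1.2) arc(180:-180:.35);\draw[dotted](.5,.5)--(.5,.85) (.5,1.55)--(.5,1.9);
\end{tikzpicture}
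\qquad\quad
D'':\;
\begin{tikzpicture}[dg,scale=1.3]\draw[->](0,2.4) arc(180:360:.5);\draw[->](1,0) arc(0:180:.5);\end{tikzpicture}
\]
where $R_i$ is the domain that $C_i$ enters. In $D''$ the circles $C_1$ and $C_2$ have merged into one circle $C$. So $D''$ has $k-1$ circles, and the inductive hypothesis applies to it.

In $D'$ we have the same circle $C$ and a new small clockwise circle $C'$, so there are again $k$ circles. The domain $R$ stays connected, as it has been cut along an arc between different boundary circles, while $R_1$ and $R_2$ merge. Thus $T(D')$ arises from $T(D)$ by folding the edges $C_1,C_2$ into one edge $C$, and attaching an edge $C'$ from the head of $C$ to a new leaf:
\[
\begin{tikzpicture}[dg]
\node(r) at (0,0){$R$};\node(a) at (3,1){$R_1$};\node(b) at (3,-1){$R_2$};
\draw[->](r)--node[above]{\scriptsize$C_1$}(a);\draw[->](r)--node[below]{\scriptsize$C_2$}(b);
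\end{tikzpicture}
\quad\rightsquigarrow\quad
\begin{tikzpicture}[dg]
\node(r) at (0,0){$R$};\node(a) at (3,0){$\bullet$};\node(b) at (6,0){$\bullet$};
\draw[->](r)--node[above]{\scriptsize$C$}(a);\draw[->](a)--node[above]{\scriptsize$C'$}(b);
\end{tikzpicture}
\]
Send a directed path in $T(D)$ to one in $T(D')$ by replacing $C_i$ with $C$, and appending $C'$ if the path ended with $C_2$. This map is injective, because $i$ can be read from what follows $C$: nothing if $i=1$, the edge $C'$ if $i=2$, or else an edge that left $R_i$. The one-edge path $C'$ is not in the image. So $T(D')$ has more directed paths than $T(D)$, and the inductive hypothesis applies to $D'$.

\smallskip
\emph{Case 3: two circles enter some domain.} Argue as in Case 2 with all arrows reversed. The local picture is now $\uparrow\downarrow$, so \eqref{rel-opposite} gives simply $D=D'$.
\end{proof}

\begin{example}
Two clockwise circles side by side both leave the outer domain. One move gives $\alpha_{(1)}^2=\langle s_1^2\rangle_0+\alpha_{(1)}=\alpha_{(1,1)}+\alpha_{(1)}$. Under $\varphi$ this will become $n^2=n(n-1)+n$.
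\end{example}

\subsection{The action on bimodules}

We recall the action constructed in \cite[Section 3]{Kho14}. Given $n\ge0$, label the rightmost region of a diagram by $n$. Label the other regions so that the label on the left of an oriented strand is one more than the label on its right. A diagram with a negative label acts as zero. Otherwise, a strand between the labels $m$ and $m-1$ stands for $\CC[S_m]$, as an $(S_m,S_{m-1})$-bimodule if it points up and as an $(S_{m-1},S_m)$-bimodule if it points down. Juxtaposition is tensor product, and the generators act by the following bimodule maps.
\begin{itemize}
\item With outer label $m$, the clockwise cup sends $1\mapsto\sum_{g\in S_m/S_{m-1}}g\otimes g^{-1}$, and the clockwise cap sends $g\otimes h\mapsto gh$.
\item With outer label $m$, the counterclockwise cup is the inclusion $\CC[S_m]\to\CC[S_{m+1}]$, and the counterclockwise cap is $\pr_m$.
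\item The upward crossing with right label $m$ is right multiplication by $s_{m+1}$ on $\CC[S_{m+2}]$.
\end{itemize}
Khovanov shows that these rules respect isotopy and \eqref{rel-opposite}--\eqref{rel-sym}. A closed diagram gives a bimodule endomorphism of $\CC[S_n]$, and taking the image of $1$ yields an algebra homomorphism
\[
F_n:\Hcenter\longrightarrow Z(\CC[S_n]).
\]

\begin{lemma}\label{lemma-action}
Let $\mu\vdash k$. If $k\le n$, then $F_n(\alpha_\mu)$ is a sum of $\fall{n}{k}$ permutations of cycle type $\mu\cup1^{n-k}$, counted with multiplicity. If $k>n$, then $F_n(\alpha_\mu)=0$.
\end{lemma}

\begin{proof}
The innermost region of $\alpha_\mu=\langle w\rangle_0$ has label $n-k$, which settles the case $k>n$. For $k\le n$, read the diagram from the bottom. The $k$ nested cups send $1$ to $\sum_{g\in S_n/S_{n-k}}g\otimes g^{-1}$. The crossing $s_i$ multiplies the first factor on the right by $s_{n-i}$. So $w$ multiplies it on the right by the permutation $w'$ obtained from $w^{-1}$ by renaming each letter $j$ as $n+1-j$. The caps then give $\sum_{g\in S_n/S_{n-k}}gw'g^{-1}$.
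\end{proof}

\section{The isomorphism $\varphi:\Hcenter\longrightarrow\Shift$}

For $x\in\Hcenter$, define a function $\varphi(x)$ on $\Parts$ by
\[
[\varphi(x)](\lambda):=\tilde\chi^\lambda\big(F_{|\lambda|}(x)\big).
\]

\begin{theorem}[{\cite[Theorem 5.3]{KLM}}]\label{thm-main}
The map $\varphi$ is an algebra isomorphism from $\Hcenter$ onto $\Shift$, and $\varphi(\alpha_\mu)=p^\#_\mu$ for every partition $\mu$.
\end{theorem}

\begin{proof}
The maps $F_n$, and the maps $\tilde\chi^\lambda$ on $Z(\CC[S_n])$, are algebra homomorphisms. So $\varphi$ is a homomorphism into the algebra of functions on $\Parts$. Lemma \ref{lemma-action} and Proposition \ref{prop-values} give $\varphi(\alpha_\mu)=p^\#_\mu$. The $\alpha_\mu$ span $\Hcenter$ by Proposition \ref{prop-span}, and the $p^\#_\mu$ are a basis of $\Shift$. Hence $\varphi$ is injective with image $\Shift$.
\end{proof}

By its definition, $\varphi$ intertwines $F_n$ with the map $\Shift\to Z(\CC[S_n])$ that sends $f$ to the element acting on each $L^\lambda$ by $f(\lambda)$.

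\begin{remark}
The proof shows slightly more. The $\alpha_\mu$ are a basis of $\Hcenter$, and every closed diagram has nonnegative integer coordinates in this basis.
\end{remark}

\subsection{Shifted Schur functions and curl generators}

We finish with the other identifications made in \cite[Theorems 5.4 and 5.5]{KLM}. Extend $w\mapsto\langle w\rangle_0$ linearly to $\CC[S_k]$. For $\lambda\vdash k$, let $E_\lambda:=\frac{d_\lambda}{k!}\sum_{w\in S_k}\chi^\lambda(w^{-1})\,w$ be the central Young idempotent.

\begin{theorem}
We have $\varphi\big(\tfrac{1}{d_\lambda}\langle E_\lambda\rangle_0\big)=s^*_\lambda$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm-main} and \eqref{eqn-power}, $\varphi(\langle x\rangle_0)=\sum_{\nu\vdash k}\chi^\nu(x)\,s^*_\nu$ for all $x\in\CC[S_k]$. Now use $\chi^\nu(E_\lambda)=\delta_{\nu\lambda}d_\lambda$.
\end{proof}

Let $c_k$ and $\tilde c_k$ be the clockwise and counterclockwise circles carrying $k$ right curls. A right curl on an upward strand with left label $m$ consists of a clockwise cup, a crossing and a clockwise cap. It therefore acts as right multiplication by $\sum_{g\in S_{m-1}/S_{m-2}}gs_{m-1}g^{-1}=J_m$, or by $0=J_1$ if $m=1$. Closing the strand, we obtain Khovanov's formulas
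\begin{equation}\label{eqn-curls}
F_n(c_k)=\sum_{g\in S_n/S_{n-1}}gJ_n^kg^{-1},\qquad F_n(\tilde c_k)=\pr_n(J_{n+1}^k),
\end{equation}
where the first sum is $0$ if $n=0$. In the next proof, the formula for $\hat m_k$ is due to Biane \cite{B98}, and the recursion is the image under $F_n$ of \cite[Prop.~2]{Kho14}.

\begin{theorem}
For $k\ge0$ we have $\varphi(\tilde c_k)=\hat m_k$ and $\varphi(c_k)=p^\#_{(1)}\check m_k=\hat b_{k+2}$.
\end{theorem}

\begin{proof}
We evaluate at $\lambda\vdash n$. The case $n=0$ is immediate, so let $n\ge1$. By \eqref{eqn-curls} and the branching rule, $[\varphi(c_k)](\lambda)=n\,\tilde\chi^\lambda(J_n^k)=n\,\check m_k(\lambda)$, and $n=p^\#_{(1)}(\lambda)$.

Next, compute the coefficient of the identity in $E_\lambda J_{n+1}^k\in\CC[S_{n+1}]$, first from the formula for $E_\lambda$ and then from the regular character:
\[
\frac{d_\lambda}{n!}\,\chi^\lambda\big(\pr_n(J_{n+1}^k)\big)
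=\sum_{\nu\vdash n+1}\frac{d_\nu}{(n+1)!}\,\chi^\nu(E_\lambda J_{n+1}^k)
=\sum_{\nu:\,\lambda\nearrow\nu}\frac{d_\nu d_\lambda}{(n+1)!}\,\cont(\nu/\lambda)^k .
\]
Dividing by $d_\lambda^2/n!$ gives $[\varphi(\tilde c_k)](\lambda)=\hat m_k(\lambda)$.

Finally, put $U_j=\sum_{g\in S_n/S_{n-1}}gs_nJ_n^jg^{-1}$, so that $U_0=J_{n+1}$ and $\pr_n(U_j)=0$. The element $J_{n+1}$ commutes with $S_n$ and satisfies $J_{n+1}s_n=s_nJ_n+1$. Hence $J_{n+1}U_j=U_{j+1}+F_n(c_j)$, and by induction
\[
J_{n+1}^k=U_{k-1}+\sum_{i=2}^kJ_{n+1}^{k-i}F_n(c_{i-2})\qquad(k\ge1).
\]
Applying $\tilde\chi^\lambda\circ\pr_n$ gives $\hat m_k=\sum_{i=2}^k\hat m_{k-i}\,\varphi(c_{i-2})$ at $\lambda$. Comparison with \eqref{eqn-boolean} shows that $\hat b_1=0$ and $\hat b_i=\varphi(c_{i-2})$ for $i\ge2$.
\end{proof}

The theorem from which \cite{KLM} starts now follows as well.

\begin{corollary}[{\cite[Prop.~3]{Kho14}}]
The elements $c_0,c_1,\dots$ are algebraically independent and generate $\Hcenter$.
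\end{corollary}

\begin{proof}
By \eqref{eqn-curls}, $F_n(c_k)$ is the sum of the products $(i,j_1)\cdots(i,j_k)$ over all $i,j_1,\dots,j_k\in\{1,\dots,n\}$ with every $j_t\ne i$. Group the terms by the pattern of equalities among the $j_t$. A pattern with $r$ distinct values has $\fall{n}{r+1}$ terms, all of cycle type $\mu\cup1^{n-r-1}$ for some $\mu\vdash r+1$ that depends only on the pattern. By Proposition \ref{prop-values} it contributes $p^\#_\mu$ to $\varphi(c_k)$. There is one pattern with $r=k$, and it has $\mu=(k+1)$. So the top component of $\varphi(c_k)$ is $p_{k+1}$. Since $p_1,p_2,\dots$ freely generate $\Lambda$, the $\varphi(c_k)$ freely generate $\Shift$. Now apply Theorem \ref{thm-main}.
\end{proof}

\begin{thebibliography}{Yam87}

\bibitem[B98]{B98} P.~Biane, \emph{Representations of symmetric groups and free probability}, Adv. Math. \textbf{138} (1998), 126--181.

\bibitem[BB05]{BB05} J.~S. Birman and T.~E. Brendle, \emph{Braids: a survey}, Handbook of Knot Theory, Elsevier, 2005, 19--103; arXiv:math/0409205.

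\bibitem[Bru18]{Bru18} J.~Brundan, \emph{On the definition of Heisenberg category}, Algebr. Comb. \textbf{1} (2018), 523--544.

\bibitem[IK99]{IK99} V.~Ivanov and S.~Kerov, \emph{The algebra of conjugacy classes in symmetric groups, and partial permutations}, Zap. Nauchn. Sem. POMI \textbf{256} (1999), 95--120.

\bibitem[Ker93]{Ker93} S.~Kerov, \emph{Transition probabilities of continual Young diagrams and the Markov moment problem}, Funct. Anal. Appl. \textbf{27} (1993), 104--117.

\bibitem[Kho14]{Kho14} M.~Khovanov, \emph{Heisenberg algebra and a graphical calculus}, Fund. Math. \textbf{225} (2014), 169--210; arXiv:1009.3295.

\bibitem[KLM]{KLM} H.~Kvinge, A.~M. Licata and S.~Mitchell, \emph{Khovanov's Heisenberg category, moments in free probability, and shifted symmetric functions}, Algebr. Comb. \textbf{2} (2019), 49--74. Numbering refers to arXiv:1610.04571.

\bibitem[Mac95]{Mac95} I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

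\bibitem[MS18]{MS18} M.~Mackaay and A.~Savage, \emph{Degenerate cyclotomic Hecke algebras and higher level Heisenberg categorification}, J. Algebra \textbf{505} (2018), 150--193.

\bibitem[OO97]{OO97} A.~Okounkov and G.~Olshanski, \emph{Shifted Schur functions}, Algebra i Analiz \textbf{9} (1997), no.~2, 73--146.

\bibitem[OV96]{OV96} A.~Okounkov and A.~Vershik, \emph{A new approach to representation theory of symmetric groups}, Selecta Math. (N.S.) \textbf{2} (1996), 581--605.

\bibitem[Vog90]{Vog90} P.~Vogel, \emph{Representation of links by braids: a new algorithm}, Comment. Math. Helv. \textbf{65} (1990), 104--113.

\bibitem[Yam87]{Yam87} S.~Yamada, \emph{The minimal number of Seifert circles equals the braid index of a link}, Invent. Math. \textbf{89} (1987), 347--356.

\end{thebibliography}

\end{document}
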